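# The Higgs width from Higgs pairs with higher dimensional operators

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the total width of the Higgs boson in the Standard Model (SM) extended by higher dimensional operators. Undetected decays are left free, the $hVV$ coupling may exceed its SM value, and no loop constraint from electroweak precision data is used. We derive a formula for the width in terms of three quantities measured with on-shell Higgs bosons, in single, pair and $VVh$ production. The last of them vanishes at dimension six, so the published searches for Higgs pairs in vector boson fusion become a width measurement. They give $\Gamma_h=4.3^{+1.5}_{-1.2}$ MeV at dimension six, a narrower interval than either of the latest ATLAS and CMS off-shell results. Combining all three gives $\Gamma_h=4.4^{+1.0}_{-0.9}$ MeV, or 0.66 to 1.59 times the SM value at the 95% level. Two other treatments of the dimension-eight terms move the upper end to 1.64 and 1.69.

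## 1 Introduction

The LHC experiments now measure the overall yield of Higgs bosons to about 5% [2,3]. The total width $\Gamma_h$, which is 4.1 MeV in the SM, is much less well known. If every coupling is multiplied by $k$, and undetected decays raise the width by $k^4$, no on-shell single-Higgs rate changes. Any determination of the width has to close this blind direction.

Dumont, Fichet and von Gersdorff [1] fitted nine dimension-six operators to the data available in 2013. For $R\equiv\Gamma_h/\Gamma_h^{\rm SM}$ they found the 95% Bayesian credible interval (BCI) $[0.7,2.7]$, or $[0.6,2.5]$ with loop-suppressed field-strength operators. The blind direction is absent from their fit, which contains neither new decay modes nor light-quark Yukawa operators. Our aim is to tighten their upper limit while allowing both.

Three methods are in use when undetected decays are allowed. One may assume that the $hVV$ coupling ($V=W,Z$) does not exceed its SM value [4]. One may infer that coupling from its loop contribution to the oblique parameters [7]. This gives the width to about 10% [8], provided New Physics does not also contribute to them directly. The state of the art without either hypothesis is the off-shell method [5], for which the latest results are

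$$\Gamma_h=3.6^{+2.1}_{-1.6}\ {\rm MeV}\quad\text{(ATLAS [3])},\qquad \Gamma_h=5.1^{+2.0}_{-1.8}\ {\rm MeV}\quad\text{(CMS [6])}.\tag{1}$$

These are the results we improve. The use of high-energy processes to close the blind direction has also been studied in [9,10,24].

Our additional information comes from Higgs pair production in vector boson fusion (VBF), and several ingredients are known. The dimension-six relation between the $hVV$ and $hhVV$ couplings is given in [11] and extended to dimension eight in [14]. The sensitivity of VBF pairs to these couplings was established in [12]. The closest work is that of Contino, Grojean, Pappadopulo, Rattazzi and Thamm [13]. In a linear collider study they factored the $hVV$ coupling out of the pair rate, and observed that a symmetric coset removes the leading odd-point amplitudes (see also [15]). We use both ideas. To our knowledge, the width formula (12) and the resulting determination of $\Gamma_h$ from LHC data are new.

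Section 2 defines the effective theory and Section 3 lists the data. Section 4 identifies what each process measures when the width is free, and Section 5 derives the formula. The statistical setup, results and conclusion follow in Sections 6, 7 and 8.

## 2 Higher-dimension operators

### 2.1 Effective Lagrangian

In unitary gauge we write

$$\begin{aligned}\mathcal L={}&\tfrac12(\partial h)^2-\tfrac12m_h^2h^2-d\,\frac{m_h^2}{2v}h^3+\Big(m_W^2W^+_\mu W^{-\mu}+\tfrac12m_Z^2Z_\mu Z^\mu\Big)\Big(1+2a\frac hv+b\frac{h^2}{v^2}\Big)\\&-\sum_f c_f\frac{m_f}{v}h\bar ff+h\big(\zeta_gG_{\mu\nu}^2+\zeta_\gamma F_{\mu\nu}^2+\zeta_{Z\gamma}F_{\mu\nu}Z^{\mu\nu}\big)+\dots\end{aligned}\tag{2}$$

The experiments denote $a,b,d$ by $\kappa_V,\kappa_{2V},\kappa_\lambda$. The couplings $a$, $c_f$ and $\zeta_i$ are free. So is $R$, since light quarks or new light states may supply an unobserved partial width. As in [1], $\beta_i=\alpha_iv^2/\Lambda^2$ denotes the rescaled coefficient of an operator $\mathcal O_i$.

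We make the following hypotheses.

- Rates are rescaled at leading electroweak order and in the narrow-width approximation. Light-quark Yukawa couplings are neglected in VBF and associated (VH) production.
- The couplings in (2) are constant over the energies probed, which reach the TeV range.
- Tensorial couplings are kept where they compete with SM loops and dropped where they compete with tree amplitudes. Custodial breaking and Higgs–fermion current operators are also dropped from tree amplitudes.
- The operator $|H|^6$ does not produce a large shift of the self-coupling.

Appendix B estimates the effect of the tensorial couplings and of $|H|^6$.

### 2.2 Couplings of a Higgs doublet

The most general custodially symmetric two-derivative Lagrangian for the doublet is

$$f_1(|H|^2)\,|D_\mu H|^2+f_2(|H|^2)\,(\partial_\mu|H|^2)^2,\qquad f_1(0)=1 .$$

Taking $\sqrt{f_1}\,H$ as the new field sets $f_1=1$. With $\rho^2=2|H|^2$ we are left with

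$$\tfrac12\,\mathcal Z(\rho^2)(\partial\rho)^2+\frac{\rho^2}{v^2}\Big(m_W^2W^+_\mu W^{-\mu}+\tfrac12m_Z^2Z_\mu Z^\mu\Big),\qquad \frac1{\mathcal Z}=1+\sum_{n\ge1}e_n\Big(\frac\rho v\Big)^{2n},\tag{3}$$

where $\langle\rho\rangle=v$ and $e_n=\mathcal O(v^{2n}/\Lambda^{2n})$.

The canonical field obeys $(d\rho/dh)^2=1/\mathcal Z$, and hence $d^2\rho/dh^2=\frac12\,d(1/\mathcal Z)/d\rho$. Comparison with (2) gives $a=d\rho/dh$ and $b=a^2+v\,d^2\rho/dh^2$ at $\rho=v$, that is,

$$a^2=1+\sum_n e_n,\qquad b=1+\sum_n(n+1)\,e_n .\tag{4}$$

The dimension-six coefficient $e_1$ cancels in the combination

$$\Delta\equiv2a^2-b-1=-e_2-2e_3-\dots=\mathcal O(v^4/\Lambda^4).\tag{5}$$

## 3 Data treatment

We need two single-Higgs signal strengths: $\mu_V$ for electroweak production with $h\to WW^*$, and $\mu_b$ for electroweak production with $h\to b\bar b$. Table 1 lists the inputs. We symmetrize the errors and take inverse-variance averages, neglecting correlations and the small $gg\to Zh$ component.

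| Quantity | Channel | Signal strength |
|---|---|---|
| $\mu_V$ | ATLAS VBF [18] | $0.98\pm0.21$ |
| | ATLAS VH [18] | $0.92\pm0.23$ |
| | CMS VBF [19] | $0.71\pm0.27$ |
| | CMS WH [19] | $2.2\pm0.6$ |
| | CMS ZH [19] | $2.0\pm0.7$ |
| | **Average** | $0.99\pm0.13$ |
| $\mu_b$ | ATLAS VH [20] | $0.92\pm0.155$ |
| | CMS VH [20] | $1.15\pm0.21$ |
| | **Average** | $1.00\pm0.125$ |

*Table 1: Single-Higgs inputs, normalized to the SM.*

For pair production we use the Run 2 combination of ATLAS and CMS [16]. With all other couplings at their SM values, it gives

$$\kappa_{2V}=1.02^{+0.14}_{-0.15},\qquad 0.73<\kappa_{2V}<1.3\quad(95\%\ {\rm CL}).\tag{6}$$

This constraint is driven by the boosted $b\bar bb\bar b$ final state. We model its likelihood by a Gaussian of mean $r_0=1.02$ and width $\sigma=0.145$. The resulting 95% interval, $[0.736,1.304]$, agrees with the published one.

For $VVh$ production in vector boson scattering, with $h\to b\bar b$ and all other couplings as in the SM, CMS finds [21]

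$$0.40<\kappa_{2V}<1.60\quad(95\%\ {\rm CL}).\tag{7}$$

Finally, the errors in (1) are nearly symmetric in the variable $q=\sqrt R$. They become $0.937^{+0.242}_{-0.239}$ for ATLAS and $1.115^{+0.201}_{-0.218}$ for CMS. We treat these as independent Gaussians, with average

$$q_{\rm off}=1.038\pm0.158 .\tag{8}$$

## 4 On the blind direction of on-shell rates

The intervals (6) and (7) assume $a=1$ and SM branching ratios. Both assumptions fail along the blind direction, so we must first find what these searches constrain when the width is free.

### 4.1 Single production

VBF and VH cross sections scale as $a^2$. Let $\mu_Y$ be the signal strength for these modes followed by $h\to Y$. Then

$$\frac{\mathcal B(h\to Y)}{\mathcal B^{\rm SM}(h\to Y)}=\frac{\mu_Y}{a^2},\qquad\text{and in particular}\qquad\mu_V=\frac{a^4}{R}.\tag{9}$$

This holds for any $c_f$, any $\zeta_i$ and any undetected width. It remains to measure $a$.

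### 4.2 VBF pair production

Three classes of diagrams contribute to $qq\to qqhh$. The two Higgs bosons can be emitted separately from the vector line, together from the $hhVV$ vertex, or through a virtual Higgs boson. The amplitude is therefore $a^2\mathcal M_1+b\,\mathcal M_2+ad\,\mathcal M_3$, where the $\mathcal M_i$ do not depend on $a,b,d$.

The contact vertex is $2ib\,m_V^2g^{\mu\nu}/v^2$. Virtual Higgs exchange replaces it by

$$\frac{2ia\,m_V^2}{v}\,g^{\mu\nu}\;\frac{i}{m_{hh}^2-m_h^2}\;\frac{-3id\,m_h^2}{v},$$

which has the same tensor structure. At every phase-space point we thus have

$$\mathcal M=a^2\left[\mathcal M_1+\Big(r+\frac{3\ell\,m_h^2}{m_{hh}^2-m_h^2}\Big)\mathcal M_2\right],\qquad r\equiv\frac b{a^2},\quad\ell\equiv\frac da .\tag{10}$$

The bracket is the amplitude that the experiments simulate for $\kappa_V=1$, $\kappa_{2V}=r$, $\kappa_\lambda=\ell$. The prefactor multiplies the rate by $a^4$. By (9), the two branching ratios multiply it by $\mu_{Y_1}\mu_{Y_2}/a^4$. The yield in any analysis bin is therefore

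$$N_{Y_1Y_2}=\mu_{Y_1}\mu_{Y_2}\;N^{\rm ref}_{Y_1Y_2}(\kappa_V=1,\ \kappa_{2V}=r,\ \kappa_\lambda=\ell),\tag{11}$$

where $N^{\rm ref}$ is the signal model of the experiments, with SM branching ratios.

Because (10) holds point by point, Eq. (11) is valid for any cuts or multivariate selection. It needs no high-energy approximation and no assumption on efficiencies. QCD corrections to the light-quark lines preserve it, since they leave the coupling structure unchanged.

The published scan (6) is thus a measurement of $b/a^2$. Reading it as a measurement of $b$ would overstate the precision on $e_1$ by a factor of two, as (4) shows.

### 4.3 $VVh$ production

In a tree diagram for $VV\to VVh$, the external Higgs boson is attached to an $hVV$, $hhVV$ or $hhh$ vertex. In the first case the diagram contains zero or one Higgs propagator. The possible coupling factors are then $a$, $a^3$, $ab$ and $a^2d$.

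By the equivalence theorem [26], the leading term at high energy is of order $E^2/v^3$ and is given by the two-derivative scalar Lagrangian. It does not involve $d$, so it has the form

$$a\,(T_0+a^2T_1+b\,T_2),$$

with purely kinematic functions $T_i$.

We fix the ratios of the $T_i$ with a special case. For $1/\mathcal Z=1-\xi\rho^2/v^2$ with $0<\xi<1$, the scalar manifold is a four-sphere, and (4) gives $a^2=1-\xi$, $b=1-2\xi$. In stereographic coordinates centred on the vacuum, the Lagrangian is even in the four fields. Its five-point amplitudes therefore vanish for every $\xi$. This requires

$$T_0+T_1+T_2=0,\qquad T_1+2T_2=0 .$$

For general couplings the leading amplitude is then $aT_2(1-2a^2+b)=-a\,T_2\,\Delta$. Including the branching ratio (9), the leading yield is proportional to $\mu_b\Delta^2$.

In the CMS scan one has $\Delta=1-\kappa_{2V}$ and $\mu_b=1$. At leading power in the energy, (7) therefore means $\sqrt{\mu_b}\,|\Delta|<0.60$.

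## 5 The width in terms of observables

The definitions of $r$ and $\Delta$ give $1+\Delta=a^2(2-r)$. Inserting this into (9), we obtain for $r\ne2$

$$\boxed{\ \frac{\Gamma_h}{\Gamma_h^{\rm SM}}=\frac1{\mu_V}\left(\frac{1+\Delta}{2-r}\right)^2\ }\tag{12}$$

No expansion in $v/\Lambda$ has been made. Each quantity on the right is measured in events with on-shell Higgs bosons.

To see how the blind direction is closed, consider the rescaling

$$(a,c_f,\zeta_i,d)\to k\,(a,c_f,\zeta_i,d),\qquad b\to k^2b,\qquad R\to k^4R .$$

It leaves all the $\mu_Y$, $r$ and $\ell$ unchanged. For unrelated $a$ and $b$, single production and VBF pairs together therefore cannot determine the width. However, it multiplies $1+\Delta$ by $k^2$. For a doublet, Eq. (5) forbids this at dimension six, and

$$R=\frac{1+2(r-1)+\mathcal O(v^4/\Lambda^4)}{\mu_V}.\tag{13}$$

## 6 Bayesian setup and scenarios

### 6.1 Truncations

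Dimension-six Lagrangians related by field redefinitions differ at order $v^4/\Lambda^4$. To display this ambiguity we use three truncations, derived in Appendix A.

| | Definition | $r$ | $\Delta$ |
|---|---|---|---|
| A | $(\partial_\mu\lvert H\rvert^2)^2$, unexpanded | $a^2$ | $-(a^2-1)^2$ |
| B | $e_n=0$ for $n\ge2$ | $2-1/a^2$ | $0$ |
| C | $\lvert H\rvert^2\lvert D_\mu H\rvert^2$, unexpanded | $-1+6/a-4/a^2$ | $3(a-1)^2$ |

*Table 2: Three truncations, all of which satisfy (13).*

Truncation A is our reference, since its operator is that of the standard Warsaw basis [27] and of [11]. Truncation C uses the operator $\mathcal O_{D^2}$ of [1].

### 6.2 Likelihood and priors

In the boosted categories the signal is dominated by the term that grows with energy. For example, the ATLAS selection keeps 0.02% of SM events and 1% of those of a non-SM benchmark [17]. By (11), the likelihood then depends on $r$ and $\mu_b$ through $\mu_b(r-r_0)$. We use this approximation only to propagate the error $\sigma_b=0.125$ on $\mu_b$:

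$$\min_{\mu_b}\left[\frac{\mu_b^2(r-r_0)^2}{\sigma^2}+\frac{(\mu_b-1)^2}{\sigma_b^2}\right]=\frac{(r-r_0)^2}{\sigma^2+\sigma_b^2(r-r_0)^2}.$$

For $|r-r_0|\le0.3$ the denominator is below $0.15^2$, so we adopt the constant error $\sigma_r=0.15$.

We take $w=\sqrt{\mu_V}$ to be Gaussian, with $w_0=0.995$ and $\sigma_w=0.065$. Since $a^2=qw$,

$$\chi^2_{hh}(q)=\min_w\left[\frac{\big(r(a^2=qw)-r_0\big)^2}{\sigma_r^2}+\frac{(w-w_0)^2}{\sigma_w^2}\right].\tag{14}$$

### 6.3 The posterior

For truncation A one has $q=r/w$, and (14) becomes

$$\chi^2_{hh}(q)=\frac{(w_0q-r_0)^2}{\sigma_r^2+q^2\sigma_w^2}.\tag{15}$$

With uniform priors on $r$ and $w$, the variable $r-qw$ has a Gaussian posterior. Negative $r$ or $w$ lie more than six standard deviations away and can be ignored. Hence

$$P\big(\sqrt R<q\big)=P(r-qw<0)=\Phi\!\left(\frac{w_0q-r_0}{\sqrt{\sigma_r^2+q^2\sigma_w^2}}\right),\tag{16}$$

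where $\Phi$ is the normal distribution function. This is Fieller's construction for a ratio [25]. The central 68% and 95% BCIs coincide with the regions $\chi^2_{hh}\le1$ and $\chi^2_{hh}\le3.84$.

For B, C and the combined fits we quote profile-likelihood intervals with the same thresholds.

## 7 Inference on the width

For truncation A, the endpoints of the two intervals solve

$$0.9858\,q^2-2.0298\,q+1.0179=0,\qquad0.9738\,q^2-2.0298\,q+0.9540=0 .$$

The roots are $q=0.864,\ 1.195$ and $q=0.716,\ 1.369$, around the median $q=1.025$. Therefore

$$\Gamma_h=4.3^{+1.5}_{-1.2}\ {\rm MeV},\qquad0.51<R<1.87\quad(95\%\ {\rm BCI}).\tag{17}$$

The error on $q$ is 0.165, against 0.24 for ATLAS and 0.21 for CMS. Pair production thus carries almost the weight of the two off-shell measurements together. Equation (17) is also independent of what generates the $ggh$ coupling.

The pair and off-shell searches use different events. We neglect the correlation from their on-shell normalizations, which are a subleading source of error, and add the likelihoods:

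$$\chi^2(q)=\chi^2_{hh}(q)+\frac{(q-1.038)^2}{0.158^2}.\tag{18}$$

This step imports the hypotheses of the off-shell analyses. For truncation A the minimum is $\chi^2=0.003$ at $q=1.032$, and $\chi^2$ rises by one at $q=0.919$ and $1.147$. The two terms of (18) equal $1.79+2.06$ at $q=0.811$, and $1.87+1.97$ at $q=1.260$. We obtain

$$\Gamma_h=4.4^{+1.0}_{-0.9}\ {\rm MeV},\qquad0.66<R<1.59\quad(95\%).\tag{19}$$

The upper endpoint is $q=1.280$ for B, where the terms are $1.50+2.35$. For C it is $q=1.298$, where they are $1.13+2.71$.

| Input | 68% | 95% |
|---|---|---|
| Ref. [1], democratic operators | $[0.8,1.9]$ | $[0.7,2.7]$ |
| Ref. [1], loop-suppressed operators | $[0.8,1.8]$ | $[0.6,2.5]$ |
| ATLAS off-shell, Eq. (1) | $[0.49,1.39]$ | |
| CMS off-shell, Eq. (1) | $[0.80,1.73]$ | |
| Off-shell average, Eq. (8) | $[0.77,1.43]$ | $[0.53,1.82]$ |
| **Pairs, A** | $[0.75,1.43]$ | $[0.51,1.87]$ |
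| Pairs, B | $[0.77,1.50]$ | $[0.58,2.23]$ |
| Pairs, C | $[0.78,1.62]$ | $R>0.61$ |
| **Pairs and off-shell, A** | $[0.84,1.32]$ | $[0.66,1.59]$ |
| Pairs and off-shell, B | $[0.85,1.33]$ | $[0.68,1.64]$ |
| Pairs and off-shell, C | $[0.85,1.35]$ | $[0.69,1.69]$ |

*Table 3: Intervals for $R$. Undetected decays are allowed in all rows except the first two.*

In all three truncations, the 68% interval from pairs alone is shorter than either published off-shell interval. The combined 68% interval is about half as long as either. The combined intervals are also narrower than the off-shell average at both levels, so the gain does not come only from averaging the two experiments.

The 95% upper limit from pairs alone is sensitive to the truncation. It disappears for C, where $r$ cannot exceed $5/4$. The combined limit is much more stable, varying from 1.59 to 1.69. These three cases illustrate dimension-eight effects but do not bound them.

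Without any truncation, $\Delta$ must be taken from data. We treat (7) as a step function with $\mu_b=1$. Equation (12) and row B then give

$$R\lesssim1.6^2\times2.23=5.7,\qquad\Gamma_h\lesssim23\ {\rm MeV}.\tag{20}$$

This number is only indicative, because the reinterpretation of (7) holds at leading power. It is weaker than the off-shell results, but well below the limit of 92 MeV from on-shell diphoton interference [23].

Three further points delimit the result.

First, the observed interval (6) is narrower than the expected one, $1.00^{+0.24}_{-0.21}$, mainly because of a deficit of events in ATLAS [16]. At the expected sensitivity, pairs would match the off-shell measurement of a single experiment. A newer CMS analysis reaches $0.74<\kappa_{2V}<1.30$ on its own [21,22]. We do not include it, as its data overlap with those of [16].

Second, the isosinglet partial wave $(1-a^2)s/(16\pi v^2)$ reaches modulus $1/2$ near $\sqrt s=2.3$ TeV for $|a^2-1|=0.3$. At the edge of the 95% interval, the effective theory is therefore used close to its unitarity limit, as it is in (6) itself. Requiring perturbative unitarity up to 3 TeV would impose the tighter theoretical prior $|a^2-1|\lesssim0.17$.

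Third, we do not improve on fits that exclude undetected decays or impose $a\le1$, nor on the 10% result of [8]. The latter relies on the oblique corrections

$$\delta T=\frac{3(a^2-1)}{8\pi c_w^2}\log\frac\Lambda{m_h},\qquad\delta S=-\frac{a^2-1}{6\pi}\log\frac\Lambda{m_h}.$$

For $a^2-1=0.3$ and $\Lambda=3$ TeV they equal $0.15$ and $-0.05$. The operators $|H^\dagger D_\mu H|^2$ and $H^\dagger W_{\mu\nu}HB^{\mu\nu}$ contribute $\alpha T=-\beta'_{D^2}/2$ and $\alpha S=2s_wc_w\beta_{WB}$ at tree level [1]. Values as small as $\beta'_{D^2}\simeq2\times10^{-3}$ and $\beta_{WB}\simeq5\times10^{-4}$ thus cancel both corrections. They have a negligible effect on (17) and (19).

## 8 Conclusion

We have shown that, with a free width and single-Higgs rates fixed by data, the VBF pair searches measure $b/a^2$, whatever their event selection. High-energy $VVh$ production measures $2a^2-b-1$, which vanishes at dimension six. These two quantities and one signal strength determine the width through Eq. (12).

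At dimension six, pair production gives $\Gamma_h=4.3^{+1.5}_{-1.2}$ MeV. Adding the off-shell data gives $4.4^{+1.0}_{-0.9}$ MeV, about half the uncertainty of the best published off-shell results. The 95% upper limit of 2.7 times the SM width found in [1] becomes 1.6 to 1.7, with undetected decays and light-quark Yukawa couplings now left free.

The numbers rest on Gaussian models of published intervals. Equation (11) allows the collaborations to repeat the analysis with their full likelihoods and existing signal samples.

## Appendix

### A Deriving the three truncations

For A, the operator $(\partial_\mu|H|^2)^2$ gives $\mathcal Z=1+x\rho^2/v^2$ with constant $x$. Then $e_n=(-x)^n$, and (4) sums to

$$a^2=\frac1{1+x},\qquad b=\frac1{(1+x)^2}=a^4 .$$

For B, Eq. (4) gives $b=2a^2-1$ directly.

For C, write the original field as $2|H|^2=\phi^2$ and set $x=\alpha_{D^2}\phi^2/(2\Lambda^2)$. The kinetic term is $(1+x)|D_\mu H|^2$, so $\rho=\phi\sqrt{1+x}$ and $dh=\sqrt{1+x}\,d\phi$. It follows that $\rho\,dx/dh=2x$, and

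$$a=\frac{1+2x}{1+x},\qquad b=a^2+\rho\frac{da}{dh}=a^2+\frac{2x}{(1+x)^2}=-a^2+6a-4 .$$

To first order $a=1+\beta_{D^2}/2$, in agreement with [1]. We restrict to $x<1/2$, the analogue of the prior $\beta_{D^2}<1$ used there. On this branch $r$ increases with $a$, up to $5/4$ at $a=4/3$.

### B Size of neglected couplings

The following are estimates and are not included in Table 3.

*Self-coupling.* The scan (6) has $\ell=1$. By (10), another value acts as a shift of $r$ by $3(\ell-1)m_h^2/(m_{hh}^2-m_h^2)$. The boosted selections populate $m_{hh}\gtrsim1$ TeV, where this is at most $0.048\,|\ell-1|$.

Without $|H|^6$, $\ell-1$ is of the order of $r-1$, so the effect is about 5% of the deviation. With $|H|^6$, values $\ell>1$ lower the inferred width, which tightens the upper limit and loosens the lower one. The smallest value allowed in [16], $\ell=-0.71$, raises $r_0$ by up to about 0.08. The upper limits in (17) and (19) would then become about 2.1 and 1.7.

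*Tensorial couplings.* The loop-suppressed scenario of [1] allows a term $\zeta_W\,(h+h^2/2v)\,W^+_{\mu\nu}W^{-\mu\nu}$ with $|\zeta_Wv|\le0.013$. In VBF, write the boson momenta as $q_i\simeq x_ip_i+q_{iT}$, with quark currents proportional to the incoming momenta $p_i$. The tensor vertex gives

$$(q_1\!\cdot\! q_2)(p_1\!\cdot\! p_2)-(q_2\!\cdot\! p_1)(q_1\!\cdot\! p_2)\simeq-(\mathbf q_{1T}\!\cdot\!\mathbf q_{2T})(p_1\!\cdot\! p_2).$$

Its size relative to the contact vertex is $\zeta_Wv\,\mathbf q_{1T}\!\cdot\!\mathbf q_{2T}/m_W^2$. This is a few percent, does not grow with $m_{hh}$, and changes sign with the azimuthal angle between the jets.

In WH production the amplitude is multiplied by about $1+6\zeta_Wv$ [1], which changes the rate by up to 15%. Through $\mu_V$ this would move $R$ by up to about 6%. Through $\mu_b$ it would rescale $\sigma_r$ by roughly 15%.
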